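\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\DeclareMathOperator{\ch}{ch}
\newcommand{\kS}{\mathfrak{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Virtual degrees of symmetric groups: a short proof of the sharp bound and the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the bound $D(\lambda)\leq d_\lambda^{1+C/\ln n}$ of Teyssier and Thévenin on the Larsen--Shalev virtual degrees. It relies only on the hook length formula and needs no induction. The same argument shows that the optimal asymptotic value of $C$ is $4\ln 2$, as they conjectured.
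\end{abstract}

\renewcommand\abstractname{Résumé}
\begin{abstract}
Nous donnons une preuve courte de la borne de Teyssier et Thévenin sur les degrés virtuels. Le même argument fournit la constante asymptotique optimale $4\ln 2$ qu'ils avaient conjecturée.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

Since the work of Diaconis and Shahshahani \cite{DS} on random transpositions, estimates on characters have been a standard way to decide when a product of random permutations is nearly uniform. For this purpose one wants to bound a character by a small power of its dimension. Larsen and Shalev \cite{LS} found such bounds for permutations with few fixed points. Teyssier and Thévenin \cite{TT} reduced the error in the exponent to $O(1/\ln n)$, and with this precision they could determine the fixed-point free conjugacy classes that mix in two steps. Later character bounds for symmetric groups include those of \cite{OTT,T25,T26}.

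The improvement in \cite{TT} rests on one inequality between two numbers attached to a Young diagram, its dimension and its virtual degree. This note gives a simpler proof of that inequality.

\medskip

For a partition $\lambda\vdash n$, identified with its Young diagram, we write $\ch^\lambda$ for the corresponding irreducible character of $\kS_n$ and $d_\lambda$ for its dimension, which counts the standard tableaux of shape $\lambda$. The rows of $\lambda$ have lengths $\lambda_i$, its columns have lengths $\lambda_i'$, and its diagonal has $\delta$ boxes.

\subsection{The bounds of Larsen--Shalev and Teyssier--Thévenin}

The \textit{virtual degree} of $\lambda\vdash n$ is
\begin{equation}\label{eq:def}
    D(\lambda)=\frac{(n-1)!}{\prod_{i=1}^{\delta}a_i!\,b_i!},
    \qquad\text{where } a_i=\lambda_i-i \text{ and } b_i=\lambda_i'-i.
\end{equation}
Larsen and Shalev proved that $|\ch^\lambda(\sigma)|\leq D(\lambda)^{E(\sigma)}$ for all $\sigma\in\kS_n$, where $E(\sigma)\in(0,1]$ is an explicit function of the cycle type (see \cite[Theorem 1.1]{TT} for this formulation). Any upper bound on $D(\lambda)$ in terms of $d_\lambda$ is therefore a character bound. They obtained $D(\lambda)\leq d_\lambda^{1+o(1)}$ in \cite[Theorem 2.2]{LS}. The main theorem of \cite{TT} gives the true order of the error term.

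\begin{theorem}[{\cite[Theorem 1.5]{TT}}]\label{thm:main}
There is an absolute constant $C$ such that
\begin{equation}\label{eq:main}
    D(\lambda)\leq d_\lambda^{1+\frac{C}{\ln n}}
    \qquad\text{for all } n\geq 2 \text{ and all } \lambda\vdash n.
\end{equation}
\end{theorem}

The only earlier proof that we know of is the one in \cite[Sections 3 and 4]{TT}. It has three stages. First, sliced hook products and a majorization inequality control the change in dimension when the outer hook of $\lambda$ is removed; this refines \cite[Lemma 2.1]{LS}. Second, $D(\lambda)$ is compared with an auxiliary ``augmented dimension'' $d_\lambda^+$, with four cases according to the number of remaining boxes. Third, $d_\lambda^+$ is compared with $d_\lambda$ by strong induction, with three more cases. The resulting constant is $C=e^{65}$.

\subsection{Main results}

Our main contribution is a direct proof of Theorem \ref{thm:main}. Let $s_1>\dots>s_\delta$ be the hook lengths of the diagonal boxes of $\lambda$. We show, in a few lines each, that
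\begin{equation}\label{eq:two}
    \frac{D(\lambda)}{d_\lambda}\leq\prod_{i=2}^{\delta}\min\left(s_i4^{s_i},\,n^{2\sqrt n}\right)
    \qquad\text{and}\qquad
    D(\lambda)\geq\prod_{i=2}^{\delta}\frac1e\left(\frac{n}{s_i}\right)^{s_i}.
\end{equation}
For large $n$, each factor of the first product is at most the matching factor of the second raised to the power $7/\ln n$. Hence $D(\lambda)/d_\lambda\leq D(\lambda)^{7/\ln n}$, and the theorem follows.

Two choices keep the argument short. We start from an exact expression for $D(\lambda)/d_\lambda$, given by the classical dimension formula in Frobenius coordinates. We then measure this ratio against $D(\lambda)$ rather than $d_\lambda$, so that the only quantity to be bounded from below is a quotient of factorials. What remains is an inequality between two explicit functions of $s$ and $n$, in which the shape of $\lambda$ plays no role.

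\medskip

Comparing the same factors more carefully proves the conjecture made in \cite[Section 4.3]{TT}.

\begin{theorem}\label{thm:optimal}
There is a sequence $\varepsilon_n\to0$ such that
\begin{equation}\label{eq:optimal}
    D(\lambda)\leq d_\lambda^{1+\frac{4\ln 2+\varepsilon_n}{\ln n}}
    \qquad\text{for all } n\geq 2 \text{ and all } \lambda\vdash n.
\end{equation}
This statement is false if $4\ln 2$ is replaced by a smaller number.
\end{theorem}

Some ingredients come from the earlier proofs. Cutting the diagram into diagonal hooks and setting the outer one apart follows \cite{LS,TT}. The inequality $\delta\leq\sqrt n$ is used in a similar way in \cite[Section 4.1]{TT}, and the example of squares, which gives the last sentence of Theorem \ref{thm:optimal}, is due to \cite[Section 4.3]{TT}. Our proofs do not invoke any result of these two papers.

\subsection{Structure of the paper}

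Section \ref{s:prelim} fixes notation and derives the dimension formula that we need from the hook length formula. Section \ref{s:proof} proves \eqref{eq:two} and Theorem \ref{thm:main}. Section \ref{s:constant}, which is not needed for Theorem \ref{thm:main}, proves Theorem \ref{thm:optimal} and shows that \eqref{eq:main} holds with $C=252$.

\section{Preliminaries}\label{s:prelim}

\subsection{Diagonal hooks}

Let $\lambda\vdash n$. The integers $a_1>\dots>a_\delta\geq0$ and $b_1>\dots>b_\delta\geq0$ in \eqref{eq:def} are the \textbf{Frobenius coordinates} of $\lambda$. The hook of the $i$-th diagonal box has length $s_i=a_i+b_i+1$. These hooks partition $\lambda$, and $\lambda$ contains a $\delta\times\delta$ square, so
\begin{equation}\label{eq:basic}
    \sum_{i=1}^{\delta}s_i=n,\qquad s_{i+1}\leq s_i-2,\qquad
    1\leq s_i\leq \frac n2\ \text{ for } i\geq2,\qquad \delta\leq\sqrt n.
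\end{equation}
Empty products are equal to $1$ and empty sums to $0$.

\subsection{The hook length formula in Frobenius coordinates}

For $i,j\geq1$ set $h(i,j)=(\lambda_i-j)+(\lambda_j'-i)+1$. If the box in row $i$ and column $j$ belongs to $\lambda$, this is its hook length. Otherwise both brackets are at most $-1$. In particular $h(i,j)$ never vanishes. The hook length formula \cite{FRT} states that
\begin{equation}\label{eq:hlf}
    d_\lambda=\frac{n!}{\prod_{(i,j)\in\lambda}h(i,j)}.
\end{equation}
The next form of it goes back to Frobenius \cite{Fro}; see \cite[Section 3.2]{RZ} for related formulas. We include the standard derivation (compare \cite[Example I.1.1]{Mac}), illustrated in Figure \ref{fig:hooks}.

\begin{lemma}\label{lem:frobenius}
For every $\lambda\vdash n$, with indices ranging over $\{1,\dots,\delta\}$,
\begin{equation}
    d_\lambda=\frac{n!}{\prod_i a_i!\,b_i!}\cdot
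    \frac{\prod_{i<j}(a_i-a_j)(b_i-b_j)}{\prod_{i,j}(a_i+b_j+1)}.
\end{equation}
\end{lemma}

\begin{proof}
Inside the $\delta\times\delta$ square we have $h(i,j)=a_i+b_j+1$. Fix $i\leq\delta$ and consider the $a_i-(\delta-i)$ boxes $(i,t)$ with $\delta<t\leq\lambda_i$. Their hook lengths are distinct, and lie in $\{1,\dots,a_i\}$ because $\lambda_t'\leq\delta$. They avoid the $\delta-i$ values $a_i-a_j$ with $i<j\leq\delta$, since $h(i,t)-(a_i-a_j)=h(j,t)\neq0$. So they are exactly the other elements of $\{1,\dots,a_i\}$, and their product is $a_i!/\prod_{j>i}(a_i-a_j)$. The same holds for columns, with $b$ in place of $a$. Now apply \eqref{eq:hlf}.
\end{proof}

\begin{figure}[!ht]
\centering
\begin{ytableau}
    2 & 1 \\
    *(gray!30)4 & *(gray!30)3 & *(gray!30)1 \\
    *(gray!30)7 & *(gray!30)6 & *(gray!30)4 & 2 & 1 \\
    *(gray!30)9 & *(gray!30)8 & *(gray!30)6 & *(orange!60)4 & *(orange!60)3 & *(orange!60)1
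\end{ytableau}
\caption{Hook lengths of $[6,5,3,2]$, for which $a=(5,3,0)$, $b=(3,2,0)$ and $s=(9,6,1)$. The orange boxes carry the numbers from $1$ to $a_1=5$, except $a_1-a_2=2$ and $a_1-a_3=5$.}
\label{fig:hooks}
\end{figure}

\section{A short proof of the bound on virtual degrees}\label{s:proof}

For integers $n\geq2$ and $s\geq1$, set
\begin{equation}
    u_n(s)=\min\left(s\ln4+\ln s,\ 2\sqrt n\ln n\right)
    \qquad\text{and}\qquad
    v_n(s)=s\ln\frac ns-1.
\end{equation}
Note that $u_n(s)\leq s\ln 8$, since $s\leq2^s$. In logarithmic form, the two inequalities \eqref{eq:two} read as follows.

\begin{proposition}\label{prop:upper}
For $n\geq2$ and $\lambda\vdash n$, we have $\ln D(\lambda)-\ln d_\lambda\leq\sum_{i=2}^{\delta}u_n(s_i)$.
\end{proposition}

\begin{proposition}\label{prop:lower}
For $n\geq2$ and $\lambda\vdash n$, we have $\ln D(\lambda)\geq\sum_{i=2}^{\delta}v_n(s_i)$.
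\end{proposition}

We prove them in Sections \ref{s:upper} and \ref{s:lower}, and compare the two sums in Section \ref{s:end}.

\subsection{Proof of Proposition \ref{prop:upper}}\label{s:upper}

For $i<j$, write $a_i+b_j+1=(a_i-a_j)+s_j$ and $a_j+b_i+1=(b_i-b_j)+s_j$. Lemma \ref{lem:frobenius} becomes
\begin{equation}\label{eq:ratio}
    \frac{D(\lambda)}{d_\lambda}=\frac{s_1\cdots s_\delta}{n}
    \prod_{i<j}\left(1+\frac{s_j}{a_i-a_j}\right)\left(1+\frac{s_j}{b_i-b_j}\right).
\end{equation}
Fix $i<\delta$. For $j=i+t$ with $1\leq t\leq\delta-i$, we have $a_i-a_j\geq t$ and $s_j\leq s_{i+1}-2(t-1)$. Therefore
\begin{equation}\label{eq:binomial}
    \prod_{j=i+1}^{\delta}\left(1+\frac{s_j}{a_i-a_j}\right)
    \leq\prod_{t=1}^{\delta-i}\frac{s_{i+1}+2-t}{t}=\binom{s_{i+1}+1}{\delta-i},
\end{equation}
and likewise with $b$ in place of $a$. Using $s_1\leq n$ and shifting the index by one, we get
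\begin{equation}\label{eq:product}
    \frac{D(\lambda)}{d_\lambda}\leq\prod_{i=2}^{\delta}s_i\binom{s_i+1}{\delta-i+1}^2.
\end{equation}
The $i$-th factor is at most $s_i4^{s_i}$, because $\binom{s+1}{m}=\binom sm+\binom{s}{m-1}\leq2^s$. It is also at most $n\cdot n^{2(\delta-1)}\leq n^{2\sqrt n}$, because $s_i+1\leq n$ and $\delta\leq\sqrt n$. \qed

\subsection{Proof of Proposition \ref{prop:lower}}\label{s:lower}

For every integer $m\geq1$, the comparison $\ln((m-1)!)\leq\int_1^m\ln x\,\mathrm{d}x\leq\ln(m!)$ gives
\begin{equation}\label{eq:factorial}
    (m/e)^{m-1}\leq(m-1)!\leq e\,(m/e)^m.
\end{equation}
By the first inequality, the numbers $1,\dots,n-1$ have geometric mean at least $n/e$. The product of the $n-s_1$ largest of them, which is $(n-1)!/(s_1-1)!$, is thus at least $(n/e)^{n-s_1}=\prod_{i\geq2}(n/e)^{s_i}$. Since $a_i!\,b_i!\leq(a_i+b_i)!=(s_i-1)!$, the second inequality in \eqref{eq:factorial} yields
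\begin{equation}
    D(\lambda)\geq\frac{(n-1)!}{(s_1-1)!}\prod_{i=2}^{\delta}\frac{1}{(s_i-1)!}
    \geq\prod_{i=2}^{\delta}\frac{(n/e)^{s_i}}{e\,(s_i/e)^{s_i}}
    =\prod_{i=2}^{\delta}\frac1e\left(\frac n{s_i}\right)^{s_i}.
\end{equation}
Taking logarithms proves the proposition. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{s:end}

There is an absolute constant $n_0\geq e^{14}$ such that, for $n\geq n_0$,
\begin{equation}\label{eq:compare}
    u_n(s)\leq\frac{7}{\ln n}\,v_n(s)\qquad\text{for all integers } 1\leq s\leq n/2.
\end{equation}
Indeed:
\begin{itemize}
    \item If $s\leq n^{2/3}$, then $u_n(s)\leq s\ln8$ and $v_n(s)\geq s\left(\frac13\ln n-1\right)$. This suffices since $\ln8<7/3$.
    \item If $n^{2/3}<s\leq n/2$, then $u_n(s)\leq2\sqrt n\ln n$ and, for $n$ large, $v_n(s)\geq s\ln2-1\geq n^{2/3}/2$. This suffices since $\sqrt n(\ln n)^2=o(n^{2/3})$.
\end{itemize}
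Let $n\geq n_0$ and $\lambda\vdash n$. By \eqref{eq:basic} we may sum \eqref{eq:compare} over $s=s_2,\dots,s_\delta$. Propositions \ref{prop:upper} and \ref{prop:lower} then give $\ln D(\lambda)-\ln d_\lambda\leq\frac{7}{\ln n}\ln D(\lambda)$, and hence
\begin{equation}\label{eq:conclude}
    \ln D(\lambda)\leq\left(1-\frac7{\ln n}\right)^{-1}\ln d_\lambda\leq\left(1+\frac{14}{\ln n}\right)\ln d_\lambda.
\end{equation}
Only finitely many diagrams have size $2\leq n<n_0$. For a single row or column, $D(\lambda)=d_\lambda=1$. All the others have $d_\lambda\geq2$, so they satisfy \eqref{eq:main} once $C$ is large enough. \qed

\section{The value of the constant}\label{s:constant}

\subsection{Proof of the upper bound in Theorem \ref{thm:optimal}}

We improve \eqref{eq:compare} by moving the threshold $n^{2/3}$ close to $\sqrt n$. Write $L=\ln n$ and let $n\to\infty$. All error terms below are uniform in $s$.
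\begin{itemize}
    \item If $1\leq s\leq L$, then $u_n(s)\leq 3s\ln2$ and $v_n(s)\geq s(L-\ln L-1)=(1-o(1))sL$.
    \item If $L<s\leq\sqrt nL^3$, then $u_n(s)\leq(2\ln2+o(1))s$ and $v_n(s)\geq s(L/2-3\ln L-1)=(1/2-o(1))sL$.
    \item If $\sqrt nL^3<s\leq n/2$, then $u_n(s)\leq2\sqrt nL$ and $v_n(s)\geq s\ln 2-1\geq\sqrt nL^3/2$.
\end{itemize}
In these three ranges $v_n(s)$ is positive, and $Lu_n(s)/v_n(s)$ is at most $3\ln2+o(1)$, $4\ln2+o(1)$ and $4/L$ respectively. So \eqref{eq:compare} holds with $4\ln2+o(1)$ in place of $7$. Summing as before, we obtain, uniformly in $\lambda\vdash n$,
\begin{equation}
    \ln D(\lambda)\leq\left(1-\frac{4\ln2+o(1)}{L}\right)^{-1}\ln d_\lambda
    =\left(1+\frac{4\ln2+o(1)}{L}\right)\ln d_\lambda.
\end{equation}
This is \eqref{eq:optimal} for large $n$, and Theorem \ref{thm:main} covers the remaining values. \qed

\subsection{Sharpness for square diagrams}

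We recover from \eqref{eq:ratio} the lower bound of \cite[Section 4.3]{TT}. Let $\lambda$ be the $\delta\times\delta$ square, so that $n=\delta^2$, $a_i=b_i=\delta-i$ and $s_{i+1}+1=2(\delta-i)$. Then \eqref{eq:binomial} is an equality. Since $\binom{2m}{m}\geq4^m/(2m+1)$, we find
\begin{equation}
    \frac{D(\lambda)}{d_\lambda}=\frac{s_1\cdots s_\delta}{n}\prod_{m=1}^{\delta-1}\binom{2m}{m}^2
    \geq4^{\delta(\delta-1)}e^{-O(\delta\ln\delta)}=4^{(1-o(1))n}.
\end{equation}
On the other hand $d_\lambda^2\leq|\kS_n|\leq n^n$, that is, $n\geq2\ln d_\lambda/\ln n$. It follows that
\begin{equation}
    \ln D(\lambda)-\ln d_\lambda\geq\frac{4\ln2-o(1)}{\ln n}\ln d_\lambda
    \qquad\text{as } \delta\to\infty,
\end{equation}
which completes the proof of Theorem \ref{thm:optimal}. \qed

\subsection{An explicit constant}

We finally check that \eqref{eq:main} holds with $C=252$. With $L=\ln n\geq 14$, the two cases of Section \ref{s:end} require $\ln8\leq7/3-7/L$ and $4L^2\leq7e^{L/6}$. Both hold for $L\geq42$, so \eqref{eq:conclude} is valid for $n\geq e^{42}$.

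For smaller $n$, let $c=n-s_1$ be the number of boxes outside the first row and column. We claim that $d_\lambda\geq2^{c/2}$, which is clear if $c=0$. If $c\geq1$, then $\lambda$ either has at least two corners or is a rectangle with both sides at least $2$. In both cases there are at least two ways to place the entries $n$ and $n-1$ of a standard tableau. Removing their boxes lowers $c$ by at most $2$, so the claim follows by induction on $n$. Proposition \ref{prop:upper} now gives
\begin{equation}
    \frac{D(\lambda)}{d_\lambda}\leq8^{c}\leq d_\lambda^{6}\leq d_\lambda^{252/\ln n}
    \qquad\text{for } 2\leq n\leq e^{42}.
\end{equation}

\end{document}
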